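\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ec}{\epsilon_{\rm c}}

\begin{document}

\title[]{Heating the zero-momentum phase into a supersolid in
spin-orbit-coupled spin-1 Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the finite-temperature boundary between the supersolid stripe phase
and the zero-momentum phase of a homogeneous antiferromagnetic spin-1 Bose gas
with Raman-induced spin-orbit coupling. For weak Raman coupling $\Omega$,
spin-rotation symmetry fixes the critical quadratic Zeeman shift in terms of the
spin susceptibilities and the nematic order of the uncoupled gas, to all orders
in the interactions. The Hartree-Fock-Bogoliubov-Popov approximation violates
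this relation by a term independent of $\Omega$, which accounts for the
previously reported melting of stripes into the zero-momentum phase. The complete
one-loop correction shows the opposite behaviour. At order $\Omega^2$ and
temperatures small compared with the recoil energy, heating enlarges the stripe
phase, and the boundary initially moves as $T^4$. Quantum fluctuations shrink the
stripe phase when the interaction energy is small compared with the recoil energy
or the spin exchange is weak. To first order in the interactions we extend the
thermal result to temperatures up to the condensation point at weak Raman
coupling, and to the whole length of the boundary at low temperature.
\end{abstract}

\section{Introduction}

Raman lasers couple the hyperfine spin of an ultracold atom to its momentum.
This synthetic spin-orbit (SO) coupling has been realized in pseudospin-1/2
\cite{Lin} and spin-1 \cite{Campbell} Bose-Einstein condensates (BECs). It can
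produce a supersolid stripe (ST) phase, in which atoms condense at several
momenta and break translational symmetry \cite{Li,Review}. The competing uniform
states are the plane-wave (PW) and zero-momentum (ZM) phases.

In a spin-1 gas the quadratic Zeeman shift $\epsilon$ provides a second control
parameter, and the lowest band can have three degenerate minima \cite{Lan}. For
antiferromagnetic interactions this allows a direct ST-ZM transition. In
zero-temperature mean-field theory \cite{Sun,Yu16,Martone} the transition follows
the line of threefold degeneracy, from $\Omega=\epsilon=0$ to a tricritical point.
A narrow second stripe phase lies on its lower side \cite{Yu16,Martone}, and we
count this as part of the ST phase.

Most work at finite temperature concerns the ST-PW transition of pseudospin-1/2
gases \cite{Ji,Yu14,Chen,Rajat}. The spin-1 problem was treated by Ritu, Rajat,
Roy and Gautam \cite{Ritu}, who solved the Hartree-Fock-Bogoliubov (HFB) equations
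in the Popov approximation and located the transitions from the closing of the
roton gap. They concluded that heating melts the ST phase into both the PW and the
ZM phase, and that quantum fluctuations favour stripes. To our knowledge theirs is
the only calculation of the ST-ZM boundary at finite temperature.

Here we obtain this boundary analytically, in expansions that respect the
symmetries of the gas. We find that it moves with temperature in the direction
opposite to that of Ref.~\cite{Ritu}, and we identify the term responsible for
the discrepancy. Heating can thus turn a ZM condensate into a supersolid.
Heating-induced supersolidity has been found at other transitions, in dipolar
gases \cite{Sanchez} and in a trapped quasi-one-dimensional pseudospin-1/2 gas
\cite{Rajat}.

We use three earlier ideas. Yu \cite{Yu14} located the pseudospin-1/2 ST-PW
transition by expanding the free energy to second order in $\Omega$. K\"onig and
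Pixley \cite{Konig} described a weak Raman field in a one-dimensional polar gas as
an anisotropy for the nematic director. Szirmai, Sz\'epfalusy and Kis-Szab\'o
\cite{Szirmai} showed that Hartree-Fock self-energies must be supplemented by
further diagrams to keep the spin Goldstone modes gapless; see also
Ref.~\cite{Watabe}.

Section~\ref{model} sets up the model and the two expansions.
Section~\ref{results} derives the boundary and its thermal and quantum shifts, and
Sec.~\ref{conclusions} collects the results and their limits.

\section{Theoretical Model}\label{model}

We use the model and units of Ref.~\cite{Ritu}, with $\hbar=m=k_R=k_B=1$:
\begin{align}
H&=\int d\mathbf r\,\Psi^\dagger\Big[\tfrac12(p_x-2F_z)^2+\tfrac12p_\perp^2
 +\epsilon F_z^2+\Omega F_x\Big]\Psi+V,\label{H}\\
V&=\tfrac12\int d\mathbf r\,:\!c_0(\Psi^\dagger\Psi)^2+c_2\mathbf S^2\!:\,,
 \qquad \mathbf S=\Psi^\dagger\mathbf F\Psi .\nonumber
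\end{align}
The gas is three dimensional, its mean density $n$ is fixed, and $0<c_2\le c_0$.
The substitution $\Psi\to e^{2ixF_z}\Psi$ leads to the laboratory frame,
\begin{equation}
H=H_0+\int d\mathbf r\,\big[\epsilon\,\Psi^\dagger F_z^2\Psi
 +\Omega\,\mathbf a_1\cdot\mathbf S\big],\qquad
\mathbf a_1=(\cos Qx,\sin Qx,0),\label{lab}
\end{equation}
where $Q=2$. The Hamiltonian $H_0$ is invariant under translations, spatial
rotations and, separately, spin rotations. We write $\bQ=Q\hat{\mathbf x}$ and
\begin{equation}
e_k=\frac{k^2}{2},\quad E=\frac{Q^2}{2}=2,\quad \eta=\bQ\cdot\bk,\quad
u=c_0n,\quad s=c_2n,\quad D=E+2s .
\end{equation}

In Cartesian spin components, $F_z^2=1-|z\rangle\langle z|$ and
$\mathbf S=-i\Psi^\dagger\times\Psi$. For a classical field,
$\mathbf S^2=|\Psi|^4-|\Psi\cdot\Psi|^2$. We take as given that the condensed
phase of $H_0$ is polar \cite{Ho}. It has a real unit director $\bd$, with
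\begin{equation}
\langle\mathbf S\rangle=0,\qquad
\langle\Psi_a^\dagger\Psi_b\rangle=n_\perp\delta_{ab}+\mathcal N d_ad_b,\qquad
\mathcal N=n-3n_\perp>0 .\label{polar}
\end{equation}
At small $\Omega$, the state $\bd=\hat{\mathbf z}$ becomes the ZM phase. A director
in the $xy$ plane populates the $F_z=\pm1$ levels equally. In the frame of
Eq.~(\ref{H}) these carry momenta $\pm Q$, so this state becomes the ST phase
\cite{Yu16,Martone}.

We also need components that rotate with the field. Let
$\mathbf a_2=\hat{\mathbf z}\times\mathbf a_1$ and
$\Psi=\phi_3\hat{\mathbf z}+i(\phi_2\mathbf a_2+\phi_1\mathbf a_1)$. In the basis
$(\phi_3,\phi_2,\phi_1)$ the single-particle Hamiltonian is
\begin{equation}
h(\bk)=e_k+\begin{pmatrix}0&-\Omega&0\\-\Omega&E+\epsilon&-i\eta\\
0&i\eta&E+\epsilon\end{pmatrix},\label{h}
\end{equation}
and the spin density is
\begin{equation}
S_1=-2\,{\rm Re}\,\phi_2^*\phi_3,\qquad S_2=2\,{\rm Re}\,\phi_3^*\phi_1,\qquad
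S_3=2\,{\rm Im}\,\phi_1^*\phi_2 .\label{S}
\end{equation}

We employ two standard asymptotic expansions of the dilute gas \cite{Andersen}.
The loop expansion requires a small depletion, but allows any ratios between $u$,
$s$, $T$ and $E$. Perturbation theory in $c_0$ and $c_2$ requires $u\ll T,E$, but
allows a large depletion outside the critical region. Below,
$\int_\bk=\int d^3k/(2\pi)^3$ and $\int_{\bk,\nu}=T\sum_\nu\int_\bk$, where $\nu$
runs over bosonic Matsubara frequencies. The Bose function is $f$, and
\begin{equation}
\omega_\gamma=\sqrt{e_k(e_k+2\gamma)},\qquad n_T=\zeta(3/2)(T/2\pi)^{3/2}.
\end{equation}
The polar state has one phonon $\omega_u$ and two magnons $\omega_s$
\cite{Ho,Uchino}. We use dimensional regularization, so $c_0$ and $c_2$ are the
couplings defined by the scattering lengths.

\section{Results and Discussions}\label{results}

\subsection{The ST-ZM phase boundary at weak Raman coupling}\label{exact}

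{\em Consequence of spin-rotation symmetry:} We treat the last two terms of
Eq.~(\ref{lab}) as perturbations that lift the degeneracy in $\bd$. By
Eq.~(\ref{polar}), the Zeeman term contributes
$\epsilon(n-n_\perp-\mathcal Nd_z^2)$ to the free-energy density. The Raman term
vanishes at first order. At second order it involves the static spin
susceptibility of $H_0$ at wave vector $\bQ$, which by symmetry has the form
$\chi_\perp(\delta_{ab}-d_ad_b)+\chi_\parallel d_ad_b$. The spatial average of
$(\mathbf a_1\cdot\bd)^2$ is $(1-d_z^2)/2$. Hence, up to a constant,
\begin{equation}
\mathcal F(\bd)=-\Big[\epsilon\mathcal N
 +\frac{\Omega^2}{4}(\chi_\perp-\chi_\parallel)\Big]d_z^2 .
\end{equation}
The gas is in the ZM phase for $\epsilon>\ec$ and in the ST phase for
$\epsilon<\ec$, where
\begin{equation}
\ec=-\frac{\chi_\perp-\chi_\parallel}{4\mathcal N}\,\Omega^2+o(\Omega^2).
\label{sym}
\end{equation}
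This holds to all orders in the interactions, at any fixed temperature in the
polar phase. Tilted directors, which describe the second stripe phase, can be
selected only by higher-order terms and occupy a window of width $o(\Omega^2)$.
In particular, $\ec\to0$ as $\Omega\to0$ at every such temperature. Note that an
increase of $\ec$ means growth of the ST phase.

{\em Comparison with HFB-Popov theory:} Set $\Omega=0$ and take the ZM spinor in
Eqs.~(6) and (9) of Ref.~\cite{Ritu}. Let $n_{\rm c}$ be the condensate density,
and let $\tilde n_0$ and $\tilde n_1$ be the non-condensate densities in $F_z=0$
and in each of $F_z=\pm1$. The chemical potential is
$c_0(n+\tilde n_0)+2c_2\tilde n_1$. The magnon block has off-diagonal element
$c_2n_{\rm c}$ and diagonal element $e_p+c_2n_{\rm c}+\epsilon-\epsilon_{\rm P}$,
where $\mathbf p$ is the momentum measured from the roton minimum and
\begin{equation}
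\epsilon_{\rm P}=(c_0-c_2)(\tilde n_0-\tilde n_1).\label{popov}
\end{equation}
The same combination occurs in Hartree-Fock theory \cite{Szirmai}. The roton
spectrum is therefore
\begin{equation}
\omega^2=(e_p+\epsilon-\epsilon_{\rm P})
 (e_p+\epsilon-\epsilon_{\rm P}+2c_2n_{\rm c}).
\end{equation}
Its gap closes at $\epsilon=\epsilon_{\rm P}$, although symmetry requires
$\epsilon=0$.

Where the gap closes, $\tilde n_0$ and $\tilde n_1$ are given by
\begin{equation}
\frac{\gamma^{3/2}}{3\pi^2}+\frac{1}{\sqrt2\,\pi^2}\int_0^\infty d\omega\,
 f(\omega)\Big(\sqrt{\omega^2+\gamma^2}-\gamma\Big)^{1/2},
\end{equation}
with $\gamma=c_0n_{\rm c}$ and $\gamma=c_2n_{\rm c}$, respectively. The first term
increases with $\gamma$ and the second decreases. For $c_2<c_0$, the quantum part
of $\epsilon_{\rm P}$ thus appears to enlarge the ST phase, and the thermal part
appears to melt it. These are the two trends reported in Ref.~\cite{Ritu}.

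The size agrees as well. For the parameters of that work, $n=1$, $u=1$ and
$s=0.1$, one finds $n_{\rm c}\approx0.966$ and $\epsilon_{\rm P}\approx0.028$ at
$T=0$. The mean-field value of $\ec$ at $\Omega=0.2$, derived below, is $-0.009$.
The sum, $0.019$, is close to the reported transition point $0.017$. That result
is therefore dominated by a term that must cancel in a consistent calculation.

\subsection{The ST-ZM phase boundary in the $T-\epsilon$ plane at one loop}
\label{loop}

We now evaluate Eq.~(\ref{sym}) with all terms of first order in the
fluctuations.

{\em Transverse susceptibility:} For $\bd=\hat{\mathbf z}$ and $\epsilon=0$, the
Raman field changes the free-energy density by $-\chi_\perp\Omega^2/2$. The
mean-field state is $\phi=\sqrt n\,v$ with $v=(\cos\theta,\sin\theta,0)$. Its
energy density is
$n[E\sin^2\theta-\Omega\sin2\theta+\frac s2\sin^22\theta+\frac u2]$, and it obeys
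\begin{equation}
\Omega-s\sin2\theta=\tfrac E2\tan2\theta,\qquad
u-\mu=\tfrac E2(\sec2\theta-1).\label{gp}
\end{equation}
Thus $\theta\simeq\Omega/D$, and $\chi_\perp=2n/D$ at mean-field level.

Write $\phi=\sqrt n\,v+X+iY$ with real fields $X$ and $Y$. Introduce
$v'=(-\sin\theta,\cos\theta,0)$, $v''=(0,0,1)$ and $w=v\sin2\theta+v'\cos2\theta$.
From Eqs.~(\ref{h}), (\ref{S}) and (\ref{gp}), the quadratic energy is
$X\cdot M_XX+Y\cdot M_YY$, with
\begin{align}
M_X&=K+2u\,vv^{\rm T}+2s\,ww^{\rm T}+2s\cos^2\!\theta\,v''v''^{\rm T},\nonumber\\
M_Y&=K+2s\sin^2\!\theta\,v''v''^{\rm T}.
\end{align}
In the basis $(v,v',v'')$,
\begin{equation}
K=e_k+\begin{pmatrix}0&0&-i\eta\sin\theta\\0&E\sec2\theta&-i\eta\cos\theta\\
i\eta\sin\theta&i\eta\cos\theta&\frac E2(1+\sec2\theta)\end{pmatrix}.
\end{equation}
The one-loop free energy at fixed density is
\begin{equation}
\mathcal F_1=\frac12\int_{\bk,\nu}\ln\det
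\begin{pmatrix}M_X&\nu\\-\nu&M_Y\end{pmatrix}.\label{F1}
\end{equation}

At $\theta=0$ the modes decouple. The phonon $v$ has $(M_X,M_Y)=(e_k+2u,e_k)$. The
magnons $v_\pm=(v'\pm iv'')/\sqrt2$ have $(M_X,M_Y)=(e_p+2s,e_p)$, where
$\mathbf p=\bk\pm\bQ$. The propagator of each mode is
\begin{equation}
\frac1{\nu^2+M_XM_Y}\begin{pmatrix}M_Y&-\nu\\\nu&M_X\end{pmatrix}.\label{prop}
\end{equation}
The matrix elements of $(\delta M_X,\delta M_Y)$ needed at order $\theta^2$ are
\begin{align}
v,v_\pm:&\quad\frac{\theta}{\sqrt2}\,(4s\pm\eta,\ \pm\eta),\nonumber\\
v,v:&\quad\theta^2(8s,\ 0),\\
v_\pm,v_\pm:&\quad\theta^2\Big(\frac{3E\mp\eta}2-5s,\ \frac{3E\mp\eta}2+s\Big).
\nonumber
\end{align}
In the last line $\mp\eta=2E\mp\bQ\cdot\mathbf p$, and the part odd in $\mathbf p$
integrates to zero. Abbreviate $e=e_k$, and let a prime on $e$ or $\omega_\gamma$
denote momentum $\bk+\bQ$. Expansion of the logarithm in Eq.~(\ref{F1}) gives
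\begin{equation}
\delta\mathcal F_1=\theta^2\Big[4sI_u+\big(\tfrac52E-5s\big)I_s
 +\big(\tfrac52E+s\big)J_s-\tfrac12B\Big],
\end{equation}
where
\begin{align}
I_\gamma&=\int_{\bk,\nu}\frac{e}{\nu^2+\omega_\gamma^2},\qquad
J_\gamma=\int_{\bk,\nu}\frac{e+2\gamma}{\nu^2+\omega_\gamma^2},\\
B&=\int_{\bk,\nu}
\frac{(\eta+4s)^2ee'+\eta^2(e+2u)(e'+2s)-2\eta(\eta+4s)\nu^2}
{(\nu^2+\omega_u^2)(\nu^2+\omega_s'^2)} .\label{B}
\end{align}
Hence $\chi_\perp=2n/D-2\,\delta\mathcal F_1/\Omega^2$.

{\em Longitudinal susceptibility and nematic order:} A field along $\bd$ leaves
the condensate unchanged. It couples the two magnons through $2(X_1Y_2-Y_1X_2)$,
so Eq.~(\ref{prop}) gives
\begin{equation}
\chi_\parallel=\int_{\bk,\nu}\frac{e(e'+2s)+(e+2s)e'-2\nu^2}
{(\nu^2+\omega_s^2)(\nu^2+\omega_s'^2)} .\label{chi}
\end{equation}
The density in each transverse component is $n_\perp=(I_s+J_s)/2$.

{\em The boundary:} Inserting these results in Eq.~(\ref{sym}) and keeping terms
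of first order in the fluctuations, we obtain
\begin{align}
\ec&=-\frac{\Omega^2}{2D}+\frac{\Omega^2}{2nD^2}\,C,\label{main}\\
C&=4sI_u+(E-8s)I_s+(E-2s)J_s-\tfrac12B+\tfrac12D^2\chi_\parallel .\label{C}
\end{align}
This is the complete one-loop boundary at order $\Omega^2$, for arbitrary $u/E$,
$s/E$ and $T/E$.

Two checks are immediate. First, $C$ vanishes identically for $u=s=0$, as it must
in an ideal gas. Second, the linearly divergent part of $C$ is
$-(2us-s^2)\int_\bk e^{-1}$. With a cutoff, it is cancelled by the two-body
renormalization $c_2\to c_2+(2c_0c_2-c_2^2)\int_\bk k^{-2}$ in the first term of
Eq.~(\ref{main}).

{\em Thermal fluctuations:} Each pole $\nu^2=-\omega^2$ contributes
$f(\omega)/\omega$ times its residue in $\nu^2$ to the thermal part of a frequency
sum. We denote thermal parts by a superscript $T$ and define
\begin{equation}
\langle g\rangle_\gamma=\int_\bk g\,\frac{f(\omega_\gamma)}{\omega_\gamma}.
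\end{equation}
Then $I^T_\gamma=\langle e\rangle_\gamma$ and
$J^T_\gamma=\langle e+2\gamma\rangle_\gamma$.

For $T\ll E$ the thermal momenta are small compared with $Q$, and we expand the
residues in them at fixed $u$ and $s$. At the phonon pole, $\eta^2$ has angular
average $4Ee/3$. At the magnon pole of $B$, put $\mathbf p=\bk+\bQ$ and
$\xi=\bQ\cdot\mathbf p$, so that
\[
\eta=\xi-2E,\qquad e_k=E-\xi+e_p,\qquad \eta^2=4E(e_k-e_p)+\xi^2 .
\]
The two poles of $\chi_\parallel$ contribute equally. Through second order in the
thermal momentum,
\begin{align}
B^T&=\Big(\frac{8u}3+\frac{16s^2}D\Big)\langle e\rangle_u+4EJ_s^T
 +\Big(\frac{4E^2}{E+2u}-\frac{16s}3\Big)\langle e\rangle_s,\\
\tfrac12D^2\chi_\parallel^T&=DJ^T_s
 +\Big(\frac{(E+4s)^2}E-2s+\frac{8sE}{3D}\Big)\langle e\rangle_s .
\end{align}

The total coefficient of $J^T_s$ in $C$ is $(E-2s)-2E+D=0$. Since
$J_s^T\propto T^2$ at low temperature, the $T^2$ shift cancels. The reason is that
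the Zeeman and Raman anisotropies are both second-rank tensors in $\bd$.
Long-wavelength fluctuations of the director reduce them by the same factor, as
in the theory of magnetocrystalline anisotropy \cite{Callen}.

The remaining coefficients vanish for $u=s=0$. To cover $T\gtrsim u,s$ we must
therefore keep the next order in momentum, which is needed only at $u=s=0$. There
the phonon residue of $-B/2$ is $-\eta^2e/(E+\eta)\to-4e^2/3$. The magnon terms
give the opposite, because $C=0$ in the ideal gas. To leading order in $T/E$, we
find
\begin{equation}
C^T=A_s\langle e\rangle_s-A_u\langle e\rangle_u
 +\tfrac43\big(\langle e^2\rangle_s-\langle e^2\rangle_u\big),\label{CT}
\end{equation}
with
\begin{equation}
A_s=\frac{4uE}{E+2u}+\frac{2s}3+\frac{8sE}{3D}+\frac{16s^2}E,\qquad
A_u=\frac{4u}3-\frac{4sE}D .
\end{equation}

This expression is positive for all $0<s\le u$. Since $f(\omega)/\omega$
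decreases with $\omega$, both $\langle e\rangle_\gamma$ and
$\langle e^2\rangle_\gamma$ decrease with $\gamma$. The last term of
Eq.~(\ref{CT}) is therefore non-negative. For the first two terms there are two
cases.
\begin{itemize}
\item If $u\le E$, then $A_s>4u/3>A_u$ and
$\langle e\rangle_s\ge\langle e\rangle_u$.
\item If $u>E$, set $\gamma=\max(E,s)\le u$, so that $A_s>4\gamma/3$. For
$\gamma\gg T$ one has $\langle e\rangle_\gamma=\pi^2T^4/(60\gamma^{5/2})$. Hence
$u\langle e\rangle_u\le\gamma\langle e\rangle_\gamma\le\gamma\langle e\rangle_s$,
and again $A_u\langle e\rangle_u<A_s\langle e\rangle_s$.
\end{itemize}
Thus $\ec(T)>\ec(0)$: for $T\ll E$, heating enlarges the ST phase at the expense
of the ZM phase.

For $T\ll s,E$, Eq.~(\ref{CT}) gives
\begin{equation}
\ec(T)-\ec(0)=\frac{\pi^2\Omega^2T^4}{120\,nD^2}
\Big(\frac{A_s}{s^{5/2}}-\frac{A_u}{u^{5/2}}\Big).\label{T4}
\end{equation}
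For the parameters of Ref.~\cite{Ritu} with $\Omega=0.2$, this is about
$+0.51\,T^4$. The leading thermal part of the spurious term (\ref{popov}) is
instead $-(c_0-c_2)(s^{-1/2}-u^{-1/2})T^2/12\approx-0.16\,T^2$.

For $u\ll T\ll E$ we have $\langle e\rangle_\gamma\simeq n_T$ and
$\langle e^2\rangle_s-\langle e^2\rangle_u\simeq\frac52(u-s)n_T$. Then
$C^T=(6u+4s)n_T$, and
\begin{equation}
\ec(T)-\ec(0)=\frac{\Omega^2}{E^2}\,(3c_0+2c_2)\,n_T .\label{T32}
\end{equation}

{\em Quantum fluctuations:} At $T=0$ the frequency integrals give
\begin{equation}
B=\int_\bk\frac{[(\eta+4s)y-\eta/y]^2}{2(\omega_u+\omega_s')},\qquad
\chi_\parallel=\int_\bk
\frac{\big[\sqrt{e(e'+2s)}-\sqrt{(e+2s)e'}\big]^2}
{2\omega_s\omega_s'(\omega_s+\omega_s')},
\end{equation}
where $y^4=ee'/[(e+2u)(e'+2s)]$. For $c_2\to0$ at any $u/E$, only $B$ survives.
It is then convergent, and
\begin{equation}
C=-\int_\bk\frac{\eta^2}{2(\omega_u+e')}\Big(\frac{e+u}{\omega_u}-1\Big)<0 .
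\label{q1}
\end{equation}

For $u\ll E$ and any $s\le u$, momenta of order $\sqrt u$ contribute the same
combination as in Eq.~(\ref{CT}), with zero-point averages in place of thermal
ones. This is $O(u^{5/2})$. The leading term comes from momenta of order $Q$,
where the integrands may be expanded in $u$ and $s$. With $\Gamma=e+e'$,
\begin{align}
B&\simeq\int_\bk\frac1{2\Gamma}
\Big[2(u+s)-u\frac{\Gamma-E}e+s\frac{\Gamma+E}{e'}\Big]^2,\nonumber\\
\chi_\parallel&\simeq\int_\bk\frac{s^2}{2\Gamma}\Big(\frac1e-\frac1{e'}\Big)^2 .
\end{align}
Scaleless integrals vanish in dimensional regularization. The others are
\begin{equation}
\int_\bk\frac1\Gamma=-\frac Q{8\pi},\qquad
\int_\bk\frac1{e\Gamma}=\frac1{4Q},\qquad
\int_\bk\frac1{ee'\Gamma}=-\int_\bk\frac1{e^2\Gamma}=\frac2{\pi Q^3}.
\end{equation}
They give $B=Q[(\pi-1)(u+s)^2-(u-s)^2]/4\pi$ and
$\chi_\parallel=-4s^2/\pi Q^3$. Therefore
\begin{equation}
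C=-\frac Q{8\pi}\big[(\pi-2)u^2+2\pi us+(\pi+2)s^2\big]+O(u^{5/2}).\label{q2}
\end{equation}
In both limits, quantum fluctuations lower $\ec$ and shrink the ST phase.

\subsection{The ST-ZM phase boundary to first order in the interactions}
\label{weak}

A second expansion removes the restrictions to small depletion and small
$\Omega$. It also checks Sec.~\ref{loop} independently.

We start from the ideal gas on the line where $h(\bk)$ has three degenerate
minima. We label the central minimum by $j=0$ and the two side minima by $j=1$.
The perturbation consists of $V$ and a small displacement $\delta\epsilon$ from
this line. The unperturbed thermal cloud has density $\tilde n=n-n_{\rm c}$ and
does not depend on how the condensate $\psi$ is shared among the minima. Its local
density matrix is $R+\frac12\tilde{\mathbf S}\cdot\mathbf F$, with $R$ real and
symmetric in Cartesian components. Because the two signs of $k_x$ are equally
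populated, $R$ is diagonal in the rotating axes and $\tilde{\mathbf S}$ lies along
$\mathbf a_1$.

Wick's theorem gives the interaction of the condensate with the cloud as
\[
(c_0+c_2)\big[|\psi|^2\tilde n+\psi^\dagger\tilde\rho\,\psi\big]
-2c_2\,\psi^\dagger\tilde\rho^{\rm T}\psi,\qquad
\tilde\rho=R+\tfrac12\tilde{\mathbf S}\cdot\mathbf F .
\]
Since $\mathbf F^{\rm T}=-\mathbf F$, the energy of an atom in minimum $j$ shifts,
apart from a common constant, by
\begin{equation}
\Sigma_j=(c_0-c_2)\langle R\rangle_j
 +\tfrac12(c_0+3c_2)\,\tilde S_1\langle F_1\rangle_j .\label{Sigma}
\end{equation}
Let $n_1$ be the condensate density in the side minima, and let
$Z_j=\langle F_z^2\rangle_j$. The part of the first-order free energy that depends
on $\psi$ is
\begin{equation}
\mathcal E[\psi]+n_1\big[\delta\epsilon\,(Z_1-Z_0)+\Sigma_1-\Sigma_0\big],
\label{first}
\end{equation}
where $\mathcal E$ is the Gross-Pitaevskii interaction energy density. This is the
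zero-temperature problem with $n\to n_{\rm c}$ and a shifted $\epsilon$. The phase
adjoining the ZM phase is therefore the same as at $T=0$.

Define $b$ by $b\,n_{\rm c}=\sup_\psi(\mathcal E[{\rm ZM}]-\mathcal E[\psi])/n_1$.
By homogeneity, $b$ is independent of $n_{\rm c}$ and $T$. The ZM state minimizes
Eq.~(\ref{first}) precisely when
$\delta\epsilon\,(Z_1-Z_0)\ge bn_{\rm c}+\Sigma_0-\Sigma_1$. Whatever the order of
the transition, it follows that
\begin{equation}
\ec(T)-\ec(0)=\frac{\Sigma_0-\Sigma_1-b\,\tilde n}{Z_1-Z_0}.\label{shift}
\end{equation}

{\em Weak Raman coupling, up to the condensation temperature:} To leading order
in $\Omega$, we have $Z_1-Z_0=1$, $\tilde n=3n_T$,
$\langle F_1\rangle_0=-2\Omega/E$ and $\langle F_1\rangle_1=-\Omega/E$. Expansion
of $-\Omega^2/2D$ gives $b=c_2\Omega^2/E^2$. Linear response of the ideal cloud
gives $\tilde S_1=-4\Omega\Lambda/E$, with the principal-value integral
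\[
\Lambda=\int_\bk f(e)\,\frac{E}{E+\eta}.
\]

It remains to find $\langle R\rangle_0-\langle R\rangle_1=R_{33}-(R_{11}+R_{22})/2$.
The chemical potential is $-\Omega^2/E$, and $\epsilon=-\Omega^2/2E$. With
$G=(e-i\nu)^{-1}$, second-order perturbation theory in the laboratory frame changes
$R_{33}$ by $\Omega^2\int_{\bk,\nu}G^2(G'-1/E)$. The mean in-plane occupation
changes by half as much. After the frequency sum, a term odd under
$\bk\to-\bk-\bQ$ drops out, leaving
\begin{equation}
\langle R\rangle_0-\langle R\rangle_1=\frac{\Omega^2}{2E}\int_\bk
\Big(-\frac{df}{de}\Big)\Big(\frac E{E+\eta}-1\Big).
\end{equation}

Now write $f=\sum_{l\ge1}\exp(-le/T)$. The Gaussian integrals give Dawson's
function $\mathcal D(z)=\exp(-z^2)\int_0^z\exp(x^2)\,dx$. With $z_l^2=lE/4T$ and
$\Lambda_l=2z_l\mathcal D(z_l)$, Eq.~(\ref{shift}) becomes
\begin{align}
\ec(T)-\ec(0)=\frac{\Omega^2}{E^2}\sum_{l\ge1}\Big(\frac T{2\pi l}\Big)^{3/2}
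\Big[&2(c_0+3c_2)\Lambda_l\nonumber\\
&+2(c_0-c_2)z_l^2(\Lambda_l-1)-3c_2\Big].\label{dawson}
\end{align}
For $T\ll E$, $\Lambda_l\simeq1+1/2z_l^2$, and we recover Eq.~(\ref{T32}).

To find the sign, note that $\mathcal D'+2z\mathcal D=1$. The function
$g=z/(1+2z^2)$ satisfies $g'+2zg=(1+4z^4)/(1+2z^2)^2\le1$ and $g(0)=0$, so
$\mathcal D\ge g$. The bracket in Eq.~(\ref{dawson}) is then at least
$(c_0+7c_2)\,2z_l^2/(1+2z_l^2)-3c_2$. Every term is positive when
\begin{equation}
T<\frac{c_0+4c_2}{6c_2}\,E .\label{range}
\end{equation}
For $c_2/c_0=0.1$ this reads $T<4.67$, while the condensation temperature at $n=1$
is $1.59$. The condition then covers the entire condensed range.

{\em Arbitrary Raman coupling:} For $1<t<(1+\sqrt5)/2$, define the positive numbers
$r=1+t-t^2$ and $q=2t^2-1$, and set
\begin{equation}
E+\epsilon=\Delta=\frac8{(1+t)^2},\qquad \Omega=\Delta\,t\sqrt{t^2-1}.
\end{equation}
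For $\bk$ along $x$ and $\lambda=e_k+\Delta(t^2-1)$, Eq.~(\ref{h}) gives
\begin{align}
\det[h+\Delta(t^2-1)]&=\lambda[(\lambda+\Delta)^2-4k^2]-\Omega^2(\lambda+\Delta)
\nonumber\\
&=\tfrac18k^2(k^2-2\Delta r)^2 .\label{det}
\end{align}
The submatrix on $(\phi_3,\phi_1)$ is diagonal and positive, so the whole matrix is
non-negative. The lowest band therefore has degenerate minima at $k=0$ and
$k=\pm\sqrt{2\Delta r}$. As $t$ varies, we cover the whole line from the origin to
the tricritical point $(\Omega,\epsilon)\approx(2.40,-0.83)$. This is the line
along which the ST phase borders the ZM phase in Refs.~\cite{Yu16,Martone}.

The null vectors have weights $P_j=(|\phi_3|^2,|\phi_2|^2,|\phi_1|^2)$ and spins
$\sigma_j=-\langle F_1\rangle_j$ given by
\begin{align}
P_0&=\frac{(t^2,\ t^2-1,\ 0)}q,&\sigma_0&=\frac{2t\sqrt{t^2-1}}q,\nonumber\\
P_1&=\frac{(t^2-1,\ 1,\ r)}{1+t},&\sigma_1&=\frac{2\sqrt{t^2-1}}{1+t}.
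\end{align}
Hence $Z_1-Z_0=r(2t-1)/q>0$. Also $\sigma_0/\sigma_1=1+r/q$, and $r<1<q$, so
\begin{equation}
\sigma_1<\sigma_0<2\sigma_1 .\label{sig}
\end{equation}
Raising the energy by $\delta$ at fixed $\lambda$ changes the determinant
(\ref{det}) by $-8\lambda\delta$. This gives the effective masses along $x$:
\begin{equation}
\sqrt{m_0}=\frac{t\sqrt q}r,\qquad 2\sqrt{m_1}=\frac{(1+t)\sqrt t}r .
\end{equation}

When $T$ is small compared with the barrier between the minima, each minimum holds
a thermal density $n_T\sqrt{m_j}$. By Eq.~(\ref{Sigma}), unit density in minimum
$i$ contributes $(c_0-c_2)O_{ij}+2c_2\sigma_i\sigma_j$ to $\Sigma_j$. Here
$O_{ij}=P_i\cdot P_j+\sigma_i\sigma_j/2$, which evaluates to
\begin{equation}
O_{00}=1,\qquad O_{01}=1-\frac{tr}q,\qquad O_{11}=1-\frac{2t^2r}{(1+t)^2}.
\end{equation}
Equation~(\ref{shift}) now reads
\begin{equation}
\ec(T)-\ec(0)=\frac{q\,n_T}{r(2t-1)}\big[(c_0-c_2)U+W\big],\label{all}
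\end{equation}
where
\begin{align}
U&=\sqrt{m_0}\,(O_{00}-O_{01})+2\sqrt{m_1}\,(O_{01}-O_{11})\nonumber\\
&=\frac{t^{3/2}}q\Big[\sqrt{tq}-1+\frac{t(t-1)(4t+3)}{1+t}\Big]>0,\\
W&=2c_2(\sigma_0-\sigma_1)\big(\sqrt{m_0}\,\sigma_0+2\sqrt{m_1}\,\sigma_1\big)
 -b\big(\sqrt{m_0}+2\sqrt{m_1}\big).
\end{align}

To show that $W>0$, we need only an upper bound on $b$. The spatial average of
$S_1$ in the condensate is $-\sigma_0n_{\rm c}+(\sigma_0-\sigma_1)n_1$. A mean
square is at least the square of the mean, so
\[
\mathcal E[\psi]\ge\tfrac12c_0n_{\rm c}^2
 +\tfrac12c_2\big[\sigma_0n_{\rm c}-(\sigma_0-\sigma_1)n_1\big]^2,
\]
with equality in the ZM state. It follows that
$b\le c_2\sigma_0(\sigma_0-\sigma_1)$. Together with Eq.~(\ref{sig}), this gives
\begin{equation}
W\ge c_2(\sigma_0-\sigma_1)
\big[\sqrt{m_0}\,\sigma_0+2\sqrt{m_1}\,(2\sigma_1-\sigma_0)\big]>0 .
\end{equation}
The boundary therefore moves into the ZM phase as $T^{3/2}$ at every point of the
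line. The exchange interaction with the thermal cloud raises the central minimum
more than the side minima. For $t\to1$ one has $t-1\simeq\Omega^2/8$,
$U\simeq3\Omega^2/4$ and $W\simeq5c_2\Omega^2/4$, and Eq.~(\ref{all}) again reduces
to Eq.~(\ref{T32}).

\section{Conclusions}\label{conclusions}

We have determined the ST-ZM boundary of an antiferromagnetic SO-coupled spin-1
BEC at finite temperature. At weak Raman coupling it obeys the symmetry relation
(\ref{sym}). HFB-Popov theory violates this relation by the term (\ref{popov}),
which explains the melting into the ZM phase found in Ref.~\cite{Ritu}.
Equations~(\ref{main}) and (\ref{C}) give the complete one-loop boundary at order
$\Omega^2$.

Heating moves the boundary into the ZM phase in three overlapping regimes:
\begin{itemize}
\item at order $\Omega^2$ and one loop, for $T\ll E$ and any interaction energies
with $0<c_2\le c_0$, Eq.~(\ref{CT});
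\item at order $\Omega^2$ and weak interactions, for all temperatures in the
condensed phase that satisfy Eq.~(\ref{range});
\item at weak interactions and temperatures below the barrier height, along the
whole boundary, Eq.~(\ref{all}).
\end{itemize}
A ZM condensate prepared with $\ec(0)<\epsilon<\ec(T)$ acquires stripes on heating
to $T$. Quantum fluctuations act in the opposite direction in the two limits
(\ref{q1}) and (\ref{q2}).

These results are asymptotic. We have not established the sign of $C^T$ when $T$
and $u$ are both comparable to $E$ or larger, although Eq.~(\ref{C}) applies there
if the depletion is small. The cancellation of the $T^2$ term concerns order
$\Omega^2$. A $T^2$ term of higher order in $\Omega$ may take over at the very
lowest temperatures when $\Omega$ is fixed. Finally, we have not treated the ST-PW
boundary or the continuous PW-ZM boundary studied in Ref.~\cite{Ritu}.

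\end{document}
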